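\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\pideux}{\ensuremath{{\sf \Pi}^2}}
\newcommand{\pitrois}{\ensuremath{{\sf \Pi}^3}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\acc}{\mathit{acc}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}

\title{Reachability in Product-form Petri Nets:\\ A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly reversible Petri nets of deficiency zero, or \pideux-nets, have a
product-form steady state. Haddad, Mairesse and Nguyen showed that reachability
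in safe \pideux-nets is nevertheless {\sf PSPACE}-complete. We observe that
deficiency zero comes for free once a net counts its own firings, and that the
counts can be erased by running backwards. This gives: (1) a short,
self-contained proof of their theorem; (2) short proofs of their results on
liveness and coverability; (3) the {\sf EXPSPACE}-completeness of reachability in
general \pideux-nets, which they conjectured.
\end{abstract}

\section{Introduction}
\label{section:introduction}

{\bf Product-form Petri nets.}
A Markovian Petri net has a product form when the stationary weight of a marking
splits into one factor per place. Haddad, Moreaux, Sereno and
Silva~\cite{HMSS05} found a structural condition that guarantees this for all
firing rates, and called the nets satisfying it \pideux-nets. Mairesse and
Nguyen~\cite{MN09} identified them with the weakly reversible nets of deficiency
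zero from chemical reaction network theory~\cite{Feinberg79}. For the layered
subclass of \pitrois-nets, liveness is decidable in polynomial time, and so is
reachability from a live marking~\cite{HMN13,BHJ17}.

\smallskip\noindent
{\bf Complexity issues.}
The full class is much harder to analyse.
\begin{itemize}[nolistsep]
\item For safe nets, reachability and liveness are {\sf PSPACE}-complete~\cite{CEP95},
  and they remain so under weak reversibility~\cite{HMSS05}. With deficiency zero
  as well, \cite{HMSS05} obtained only {\sf NP}-hardness. Haddad, Mairesse and
  Nguyen closed this gap~\cite[Theorem~4.1 and Corollary~4.2]{HMN13}. Their
  proof, the only one we know of, starts from quantified Boolean formulas. It
  couples two counters with a subnet for each existential variable and a subnet
  for each clause. Deficiency zero is checked again after each addition, by means
  of witness vectors, and correctness depends on how the subnets interleave.
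\item For general \pideux-nets, the same authors proved that coverability is
  {\sf EXPSPACE}-complete~\cite[Proposition~4.3]{HMN13}, by going through the
  construction of Mayr and Meyer~\cite{MM82} and modifying it. They conjectured
  that reachability has the same complexity. To our knowledge this has remained
  open.
\end{itemize}

\smallskip\noindent
{\bf Our contribution.}
We give a direct proof of the {\sf PSPACE}-completeness of reachability in safe
\pideux-nets (Theorem~\ref{thm:main}). Take the usual net of a deterministic
Turing machine and add the reverse transitions. Its deficiency may be positive,
since the effects of different rules may be linearly dependent. So we give each
rule a binary counter of its own, which records how often the rule was used. The
counters make the effects independent and leave the net safe. Their final values
are unknown, but we do not need them: on acceptance the net raises a flag and
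retraces its steps. The whole reduction consists of the two lines
\eqref{eq:step} and \eqref{eq:flag}. Section~\ref{section:definitions} contains
the one fact about deficiency that it uses. Section~\ref{section:complexity}
contains the proof, followed by the results on liveness and on general nets.

The ingredients have the following sources. The encoding of a machine by a net is
classical~\cite{JLL77,CEP95}. So is the fact that backward moves do not change
what a deterministic machine accepts~\cite{LP82}, which is used for nets
in~\cite{MM82,HMSS05}. Keeping a history, copying the answer and undoing the
computation is Bennett's method~\cite{Bennett73}. The binary counter net appears
in~\cite{HMN13}, where it enumerates truth assignments. The proof
of~\cite[Proposition~4.3]{HMN13} enforces deficiency zero with one extra place per
pair of opposite transitions, and this is the closest precedent for our argument.
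What we add is to keep such counts in binary, which preserves safety, and to erase
them, which turns coverability into reachability.

\smallskip\noindent
{\bf Notations.} A \emph{bag} over a set $P$ is a vector of $\mathbb N^P$, written
as a formal sum of elements of $P$. Bags are compared componentwise.

\section{Petri nets, symmetric nets, and \pideux-nets}
\label{section:definitions}

\begin{defi}[Petri net]
A \emph{Petri net} consists of finite sets $P$ of \emph{places} and $T$ of
\emph{transitions}, with two bags $\pre t$ and $\post t$ over $P$ for each
$t\in T$. The \emph{effect} of $t$ is $W(t)=\post t-\pre t$. These vectors are the
columns of the \emph{incidence matrix} $W$. A \emph{marking} is a bag over $P$.
If $m\geq\pre t$, then $t$ can \emph{fire} at $m$, leading to $m+W(t)$.
\end{defi}

Fix an initial marking $m_0$. A marking is \emph{reachable} if some firing
sequence leads to it from $m_0$, and \emph{coverable} if it lies below a reachable
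marking. The net is \emph{safe} if no reachable marking has two tokens in one
place. It is \emph{live} if, from every reachable marking, every transition occurs
in some firing sequence.

We write $t:\alpha\rightleftharpoons\beta$ for a \emph{pair} of transitions $t$
and $t^-$, where $t$ has input $\alpha$ and output $\beta$, and $t^-$ has input
$\beta$ and output $\alpha$. A net made of such pairs is \emph{symmetric}. In a
symmetric net, a firing sequence $\sigma$ is undone by the sequence $\sigma^-$ of
the reverse transitions taken in the opposite order.

\begin{defi}[\pideux-net]
The \emph{reaction graph} has vertex set $\cC=\{\pre t,\post t\mid t\in T\}$ and
an arc from $\pre t$ to $\post t$ for each $t$. Let $\ell$ be its number of
connected components. The net is \emph{weakly reversible} if these components are
strongly connected. Its \emph{deficiency} is $|\cC|-\ell-\mathrm{rank}(W)$. A
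\emph{\pideux-net} is a weakly reversible net of deficiency zero.
\end{defi}

\begin{prop}\label{prop:triangular}
Suppose that the pairs of a symmetric net can be listed as $t_1,\dots,t_s$ so that
each $t_i$ changes the marking of a place that $t_1,\dots,t_{i-1}$ leave
unchanged. Then the net is a \pideux-net.
\end{prop}

\begin{proof}
Symmetry gives weak reversibility. By the hypothesis, $W(t_i)$ is outside the span
of $W(t_1),\dots,W(t_{i-1})$. So these $s$ vectors are independent and
$\mathrm{rank}(W)=s$. View each pair as one undirected edge of the reaction graph.
A cycle would give a vanishing signed sum of distinct vectors $W(t_i)$. Hence the
$s$ edges form a forest on $\cC$, and $|\cC|-\ell=s$.
\end{proof}

\noindent{\bf Example.} The net with pairs $2p\rightleftharpoons 2q$ and
$p\rightleftharpoons q$ has deficiency $4-2-1=1$. If the second pair is replaced
by $p\rightleftharpoons q+h$, where the new place $h$ counts its firings, the net
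becomes a \pideux-net.

\section{Complexity of \pideux-nets}
\label{section:complexity}

\begin{theo}\label{thm:main}
Deciding reachability in safe \pideux-nets is {\sf PSPACE}-complete. The lower
bound already holds for symmetric nets whose arcs all have weight~$1$.
\end{theo}

\begin{proof}
A marking of a safe net fits in $|P|$ bits. A firing sequence can thus be guessed
step by step in polynomial space, and the problem is in
${\sf NPSPACE}={\sf PSPACE}$~\cite{Savitch70}.

For hardness, let $L\in{\sf PSPACE}$. Fix a deterministic one-tape machine that
accepts $L$ and, on input $w$, stays within cells $1,\dots,n$, where $n$ is
polynomial in $|w|$. We may assume that it accepts by entering, on cell~$1$, a
state $q_f$ that has no move.

\smallskip\noindent{\bf The machine.}
Let $P_0$ consist of the places $\pl{i,q}$ (``the head is on cell $i$, in state
$q$'') and $\pl{i,a}$ (``cell $i$ holds the symbol $a$''). Put $\acc=\pl{1,q_f}$
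and $k=|P_0|$. A \emph{configuration} is a bag made of one head place and one place
for each cell. Let $c_0$ be the initial configuration on $w$.

An instruction $(q,a)\mapsto(q',a',d)$ and a cell $i$ with $1\leq i+d\leq n$
define a \emph{rule} $r$, with bags
\[
\alpha_r=\pl{i,q}+\pl{i,a},\qquad \beta_r=\pl{i+d,q'}+\pl{i,a'}.
\]
A move $c\vdash c'$ replaces some $\alpha_r\leq c$ by $\beta_r$. Call $c$
\emph{winning} if zero or more moves lead from $c$ to a configuration containing
$\acc$. Thus $w\in L$ iff $c_0$ is winning. A configuration has at most one
successor, and none if it contains $\acc$. Therefore:
\begin{equation}\label{eq:winning}
\text{if } c\vdash c', \text{ then $c$ is winning iff $c'$ is winning.}
\end{equation}

\smallskip\noindent{\bf The net.}
Add to $P_0$ two flag places $\no$ and $\yes$. For each rule $r$, add a $k$-bit
counter, whose bit $j$ is held by two places $b^0_{r,j}$ and $b^1_{r,j}$
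($0\leq j<k$). The net $\cN$ has the pairs
\begin{align}
t_{r,j}:&& \alpha_r+b^0_{r,j}+\sum_{l<j}b^1_{r,l}
  &\;\rightleftharpoons\; \beta_r+b^1_{r,j}+\sum_{l<j}b^0_{r,l}\,,
  \label{eq:step}\\
f:&& \acc+\no&\;\rightleftharpoons\;\acc+\yes\,.\label{eq:flag}
\end{align}
So $t_{r,j}$ applies rule $r$ and adds $1$ to its counter, provided that the
lowest zero bit of this counter is bit $j$. The initial and target markings are
\[
m_0=c_0+\sum_{r,j}b^0_{r,j}+\no,\qquad m_1=c_0+\sum_{r,j}b^0_{r,j}+\yes.
\]
There are $O(n^2)$ places and transitions, all weights are $1$, and the
construction takes polynomial time.

\smallskip\noindent{\bf $\cN$ is a \pideux-net.}
List the $t_{r,j}$ by nondecreasing $j$, and put $f$ last. Then $t_{r,j}$ is the
first to change $b^1_{r,j}$, and $f$ is the first to change $\yes$.
Proposition~\ref{prop:triangular} applies.

\smallskip\noindent{\bf $\cN$ is safe.}
Partition the places into \emph{blocks}: the head places, the places of each
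cell, the two places of each bit, and the two flag places. Each block has one
token in $m_0$, and each transition preserves the number of tokens in each block.
So $\cN$ is safe, and every reachable marking restricts on $P_0$ to a
configuration.

\smallskip\noindent{\bf $m_1$ is reachable iff $w\in L$.}
Suppose that $w\notin L$. A firing either leaves the configuration alone or
changes it by one move, forwards or backwards. By~\eqref{eq:winning}, the
configuration is never winning. So $\acc$ is never marked, $f$ never fires, and
$m_1$ is unreachable.

Suppose that $w\in L$. The run of the machine halts, so its configurations are
distinct. They are subsets of $P_0$, so the run has fewer than $2^k$ moves. Hence
no counter overflows, and each move, by a rule $r$, is performed by the transition
$t_{r,j}$ where $j$ is the current lowest zero bit of the counter of $r$. This
gives a firing sequence $\sigma$ from $m_0$ that marks $\acc$ and does not involve
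the flag places. Then $\sigma f\sigma^-$ leads from $m_0$ to $m_1$.
\end{proof}

\begin{coro}\label{cor:liveness}
Deciding liveness of safe \pideux-nets is {\sf PSPACE}-complete.
\end{coro}

\begin{proof}
Liveness is in {\sf PSPACE} for all safe nets~\cite{CEP95}. For hardness, extend
$\cN$ as follows. For each $t=t_{r,j}$, add an empty place $e_t$ and the pair
\[
u_t:\quad m_1\;\rightleftharpoons\;\pre t+e_t\,.
\]
Only this pair changes $e_t$, so Proposition~\ref{prop:triangular} still applies,
with the new pairs listed last. Put $e_t$ into every block that contains no place
of $\pre t$; the flag block is one of them. Both sides of $u_t$ have exactly one
token in each enlarged block. So each of these blocks always holds one token, and
the net is safe.

If $w\notin L$, the old transitions never mark $\yes$ or any $e_t$. The new ones
therefore never fire, and the net is not live. If $w\in L$, then $m_1$ is reached
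by a sequence containing $f$, and $u_t\,t$ can fire from $m_1$ for every
$t=t_{r,j}$. Since every sequence can be undone, all the reverse transitions can
fire as well, and $m_0$ is reachable from every reachable marking. So the net is
live.
\end{proof}

When safety is not required, a single place serves as a counter. We use two known
results: coverability is {\sf EXPSPACE}-hard for symmetric nets~\cite{MM82,KM97},
and reachability and coverability are in {\sf EXPSPACE} for weakly reversible
nets~\cite{HMSS05}. The statement on coverability below
is~\cite[Proposition~4.3]{HMN13}. The statement on reachability is the conjecture
that ends that paper.

\begin{prop}\label{prop:general}
For \pideux-nets, both reachability and coverability are {\sf EXPSPACE}-complete.
\end{prop}

\begin{proof}
Only hardness remains to be shown. Take a symmetric net $\cN$ with initial marking
$m_0$, and a marking $m$ to be covered. Add places $\no$ and $\yes$, and a place
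$h_t$ for every transition $t$, treating the two members of a pair separately.
Let $\cN'$ have initial marking $m_0+\no$ and the pairs
\[
\hat t:\ \pre t\rightleftharpoons\post t+h_t\quad(t\in T),
\qquad\qquad f:\ m+\no\rightleftharpoons m+\yes\,.
\]
Each pair is the only one to change its place $h_t$ or $\yes$. So $\cN'$ is a
\pideux-net by Proposition~\ref{prop:triangular}.

Suppose that a firing sequence $\sigma$ of $\cN$ covers $m$, and let $\hat\sigma$
be obtained by replacing each $t$ with $\hat t$. Then
$\hat\sigma f\hat\sigma^-$ leads from $m_0+\no$ to $m_0+\yes$. Conversely, take a
firing sequence of $\cN'$ that marks $\yes$, and cut it just before the first $f$.
On the places of $\cN$, the transitions $\hat t$ and $\hat t^-$ act as $t$ and
$t^-$. So this prefix yields a firing sequence of $\cN$ that covers $m$. Hence
three statements are equivalent: $m$ is coverable in $\cN$; $m_0+\yes$ is
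reachable in $\cN'$; $\yes$ is coverable in $\cN'$.
\end{proof}

\section{Perspectives}
\label{section:perspectives}

The reductions show that deficiency zero does not, by itself, limit what a
symmetric net can compute: it can be obtained by bookkeeping that never blocks
the computation of interest. The efficient algorithms for
\pitrois-nets~\cite{HMN13,BHJ17} rely on a further restriction, the arrangement of
the net in layers. It would be useful to find larger structural subclasses of
\pideux-nets that exclude the counters of~\eqref{eq:step} and still admit such
algorithms.

\end{document}
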